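\documentclass[a4paper,twocolumn,prl,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm,braket,bbm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\Fm}{F_{\mathrm{max}}}
\newcommand{\eph}{\epsilon_{\mathrm{ph}}}
\newcommand{\est}{\epsilon_{\mathrm{st}}}

\begin{document}

\title{Tight Bounds on Qubit Reset with Ancillas of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resetting a qubit with a two-level ancilla, coupled with strength $J$, is known to take the time $\pi/(2J)$. Larger ancillas have been conjectured to improve the fidelity at no cost in time. Here, we bound the reset fidelity at every time, for any ancilla dimension, interaction and local control. When only the norm of the interaction is fixed, the bound is attained and the conjecture holds. For the ladder coupling for which it was proposed, the conjecture fails from four levels on, and the time grows at least as the square root of the dimension. For a thermal oscillator with an adjustable coupling phase, the smallest error decays as a Gaussian in the duration $T$. At large occupation $\bar n$, we determine the entire optimal error curve, $\frac12\erfc(JT/\sqrt{\bar n})$, and a pulse sequence that reaches it. With a weak static coupling and control over the qubit only, accurate reset by a hot oscillator is slower by a factor $\pi/2$.
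\end{abstract}

\maketitle

Every run of a quantum processor, and every cycle of error correction, consumes qubits in a known pure state. One way to supply them is to hand the entropy of a used qubit to an ancilla, which afterwards relaxes on its own. How pure the qubit can become is well understood: the optimum is reached by reordering the eigenvalues of the joint state~\cite{allahverdyan,ticozzi,clivaz}. A harmonic oscillator even permits an arbitrarily small error at any temperature~\cite{mohammady}. Much less is known about the time this takes. Using the geometry of SU(4)~\cite{khaneja01}, Basilewitsch \emph{et al.}~\cite{basilewitsch} proved that a two-level ancilla with coupling $J\sigma_k\otimes\sigma_l$ needs the time $\pi/(2J)$ to bring a maximally mixed qubit to maximal purity. From numerical optimizations with three and four levels, they conjectured that this time does not depend on the ancilla dimension. Accuracy could then be bought with ancilla levels alone. This leads us to ask which fidelity a given ancilla can deliver in a given time.

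Here, we answer this question exactly for all finite-dimensional ancillas when the norm of the interaction is the only constraint. We then turn to the ladder ancillas of Ref.~\cite{basilewitsch}, for which we prove the conjectured lower bound and show that it cannot be attained with four or more levels. Finally, we let the ladder become an oscillator and derive lower and upper bounds on the reset error that coincide at high temperature. Our speed limits all come from following the unwanted final states backward in time, which requires no decomposition of the unitary group.

Several earlier results are close to ours. For two spins, the best polarization transfer in a given time is known~\cite{khaneja05}. For a pure ancilla and an interaction of norm $J$, Wang \emph{et al.}~\cite{wang13} obtained the cooling time $\pi/(2J)$ from a geometric argument. Allan \emph{et al.}~\cite{allan} found the minimal time for a complete reordering when the Hilbert--Schmidt norm of the total Hamiltonian is bounded. For bosonic environments, a recent speed limit uses the variance of the field~\cite{wang26}. For a single mode, it excludes no duration beyond $\pi/(2J\sqrt{2\bar n+1})$. That time shrinks with temperature, whereas we find that the true reset time grows. Quantitative forms of the third law~\cite{masanes,vu} relate the error to bath size, work or dissipation. Our bounds involve only the duration, the coupling and the initial state.

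We consider the Hamiltonian ($\hbar=1$)
\begin{equation}\label{eq:H}
H(t)=H_{\rm S}(t)\otimes\id+\id\otimes H_{\rm B}(t)+V(t),
\end{equation}
whose local terms are unrestricted and may contain instantaneous pulses. The initial state is $\rho_{\rm S}\otimes\rho_{\rm B}$, with eigenvalues $s_0\ge s_1$ for the qubit and $b_0\ge\dots\ge b_{d-1}$ for the ancilla. The fidelity $F(T)$ is the larger eigenvalue of the final qubit state, so that the purity is $F^2+(1-F)^2$. It starts at $F_0=s_0$. With unlimited time and control it reaches $\Fm$, the sum of the $d$ largest products $s_ib_j$.

The speed of the reset is set by the coupling across cuts in the ancilla spectrum. Let $\Pi_c(t)$ project on the $c$ most populated eigenvectors of $\rho_{\rm B}$, evolved under $H_{\rm B}$ alone, and define
\begin{equation}\label{eq:g}
\begin{aligned}
g_c(t)&=\big\|[\id\otimes\Pi_c^\perp(t)]\,V(t)\,[\id\otimes\Pi_c(t)]\big\|,\\
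\theta_c&=\min\Big\{\frac\pi2,\int_0^Tg_c(t)\,dt\Big\},
\end{aligned}
\end{equation}
with $\Pi^\perp=\id-\Pi$. To purify the qubit, the dynamics must empty the states in which the qubit is excited and the ancilla is in a well populated level. Traced backward in time, each of these states has to cross a cut, and it does so at a rate of at most $g_c$. In the Supplemental Material (SM), we turn this observation into the bound
\begin{equation}\label{eq:main}
F(T)\le F_0+\sum_{c=1}^{d-1}W_c\sin^2\theta_c .
\end{equation}
The weights $W_c\ge0$ depend only on the initial spectra and add up to $\Fm-F_0$. For a maximally mixed qubit, $W_c=\frac12\min\{c,d-c\}(b_{c-1}-b_c)$.

We first constrain only the norm, $\|V(t)\|\le J$, so that $g_c\le J$. A suitable coupling $J\sigma_1\otimes X$ with local pulses saturates Eq.~\eqref{eq:main}. The best fidelity among all such Hamiltonians is therefore exactly
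\begin{equation}\label{eq:frontier}
F_{\rm opt}(T)=F_0+(\Fm-F_0)\sin^2(JT),\quad T\le\frac{\pi}{2J}.
\end{equation}
The global minimum found in Ref.~\cite{basilewitsch} is the end point of this curve for $d=2$. Equation~\eqref{eq:frontier} holds for every $d$ and every initial product state. At fixed norm, a larger ancilla can thus raise $\Fm$, but it neither lengthens nor shortens the time needed to get there.

Next, we consider the model for which the conjecture was made. The ancilla is a $d$-level ladder and
\begin{equation}\label{eq:ladder}
V=J\sigma_1\otimes(a+a^\dagger),
\end{equation}
with $a$ the truncated lowering operator. Qubit and ancilla start in equilibrium at a common temperature, and all ancilla level spacings exceed the qubit splitting. Although $\|V\|$ grows with $d$, the lowest cut has $g_1=J$. Equation~\eqref{eq:main} then shows that reaching $\Fm$ requires $T\ge\pi/(2J)$ for all $d$, as the simulations of Ref.~\cite{basilewitsch} suggested. However, the state with the qubit excited and the ancilla in its ground level must now originate from the upper half of the ladder, and it can descend only one level at a time. This yields
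\begin{equation}\label{eq:ladderT}
JT\ge\max\Big\{1.97,\sqrt{\lfloor d/2\rfloor}\Big\}\qquad(d\ge4),
\end{equation}
cf.\ SM. The conjecture is thus false for ladders.

To quantify the cost of accuracy, we let the ladder become an oscillator of frequency $\omega$ at inverse temperature $\beta$, with $\bar n=1/(e^{\beta\omega}-1)$, and write
\begin{equation}\label{eq:osc}
V(t)=J\sigma_1\otimes x_{\varphi(t)},\qquad x_\varphi=ae^{-i\varphi}+a^\dagger e^{i\varphi}.
\end{equation}
The phase $\varphi(t)$ may be adjustable, as for spin-dependent forces on trapped ions, or static, $\varphi=0$, as in Eq.~\eqref{eq:ladder}. For these two cases, $\eph(T)\le\est(T)$ denote the infimum of the error $1-F$ over protocols of duration at most $T$, starting from a maximally mixed qubit. This input is representative, since $s_1\id\le\rho_{\rm S}\le\id$ implies that the optimal error for any other input lies between $2s_1\epsilon$ and $2\epsilon$. For all parameters, we find
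\begin{equation}\label{eq:erfc}
\eph(T)\ge\tfrac12\erfc\big(JT\sqrt{\sinh\beta\omega}\big).
\end{equation}
No rotating wave, Born or Markov approximation is involved. For several modes, $J^2\sinh\beta\omega$ is replaced by $\sum_lJ_l^2\sinh\beta\omega_l$.

\begin{table}[t]
\caption{Minimum reset times. The last two rows hold for $\bar n\to\infty$. In the last row, the limits $\epsilon\to0$ and $J^2T/\omega\to0$ are taken first.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcl}
ancilla and coupling & target & $JT_{\rm min}$\\ \hline
any $d$, best $\|V\|\le J$ & $F$ & $=\arcsin\sqrt{\frac{F-F_0}{\Fm-F_0}}$\\
ladder, any $d$ & $\Fm$ & $\ge\pi/2$\\
ladder, $d\ge4$ & $\Fm$ & $\ge\max\{1.97,\sqrt{\lfloor d/2\rfloor}\}$\\
oscillator, adjustable & $\epsilon$ & $\simeq\sqrt{\bar n}\,\erfc^{-1}(2\epsilon)$\\
oscillator, static & $\epsilon$ & $\simeq\frac\pi2\sqrt{\bar n\ln(1/\epsilon)}$
\end{tabular}
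\end{ruledtabular}
\end{table}

A protocol with two stages matches this bound at high temperature. The first stage displaces the oscillator to the right or to the left, depending on the qubit. The second flips the qubit if the oscillator is on the left, by means of short displacements interleaved with qubit pulses. Pairs of conditional displacements have been used for state transfer and for cooling oscillators~\cite{hastrup,deneeve}, and longer sequences for step functions of a quadrature~\cite{sinanan,bierman}. What matters here is that, for a hot oscillator, the second stage takes a negligible part of the time. We obtain
\begin{equation}\label{eq:hot}
\eph(T)\to\tfrac12\erfc\big(JT/\sqrt{\bar n}\big)
\end{equation}
for $\bar n\to\infty$ at fixed $JT/\sqrt{\bar n}$. At any fixed positive temperature, $\ln(1/\eph)$ lies between two explicit multiples of $(JT)^2$ for large $T$. The optimal time therefore scales as $\sqrt{\ln(1/\epsilon)}$, compared to $\ln(1/\epsilon)$ for exponential relaxation.

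For a static coupling, the oscillator rotates while it is being displaced. Flipping the qubit twice per period rectifies the force and produces displacements at the rate $2J/\pi$ in place of $J$. We prove in the SM that no control on the qubit does better to leading order. For weak coupling, small errors and a hot oscillator, the minimum time is
\begin{equation}\label{eq:static}
T_{\rm min}\simeq\frac{\pi}{2J}\sqrt{\bar n\ln(1/\epsilon)} .
\end{equation}
Table~\ref{tab} collects the reset times and states the order of the limits.

To conclude, we have determined the exact trade-off between reset time and fidelity for ancillas of any finite dimension at fixed interaction norm. Additional levels are free of charge if the coupling connects well populated levels directly to nearly empty ones. If it connects only neighboring levels, they cost time, and we have found this cost exactly for hot oscillators. Our protocols assume instantaneous local pulses, while our speed limits hold regardless. Three quantities remain undetermined: the exact minimum time for a finite ladder, the exact Gaussian decay constant at low temperature, and the optimal error for static coupling once $T$ exceeds $\omega/J^2$.

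\clearpage
\onecolumngrid
\setcounter{secnumdepth}{2}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\textbf{\large Supplemental Material: Tight Bounds on Qubit Reset with Ancillas of Any Size}
\end{center}

Section~\ref{s:finite} treats finite-dimensional ancillas. We prove Eq.~\eqref{eq:main} in Sec.~\ref{s:qsl}, Eq.~\eqref{eq:frontier} in Sec.~\ref{s:attain} and Eq.~\eqref{eq:ladderT} in Sec.~\ref{s:ladder}. Section~\ref{s:osc} treats the oscillator, with the lower bounds on the error in Sec.~\ref{s:lower}, the protocol in Sec.~\ref{s:protocol} and their comparison in Sec.~\ref{s:time}.

Throughout, the controls are piecewise continuous apart from finitely many instantaneous local pulses. We write $U$ for the propagator at time $T$ and $\rho$ for the joint initial state. The eigenvectors of the final qubit state are $\ket g$ and $\ket e$, with eigenvalues $F$ and $1-F$.

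\section{Finite-dimensional ancillas}\label{s:finite}

\subsection{Speed limit for arbitrary interactions}\label{s:qsl}

Let $\ket{i,j}$ be the product eigenvector of $\rho$ with eigenvalue $s_ib_j$. We abbreviate $P_c(t)=\id\otimes\Pi_c(t)$ and $P_c=P_c(0)$. We first recall the Mandelstam--Tamm argument~\cite{mt}, applied to a subspace.

\begin{lemma}\label{lem:mt}
Let $\psi(t)$ be a normalized solution of the Schr\"odinger equation for Eq.~\eqref{eq:H}. The angle $\arccos\|P_c(t)\psi(t)\|$ changes at a rate of at most $g_c(t)$.
\end{lemma}

\begin{proof}
Put $p=\|P_c(t)\psi(t)\|^2$. The qubit Hamiltonian commutes with $P_c(t)$, and the motion of $P_c(t)$ cancels the contribution of $H_{\rm B}$. Hence $\dot p=i\braket{[V,P_c(t)]}$ and $|\dot p|\le2g_c\sqrt{p(1-p)}$. This is the claim wherever $0<p<1$, and it extends to all times by continuity. Local pulses do not change $p$.
\end{proof}

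To handle mixed states, we slice $\rho$ into projectors. For $\lambda>0$, let $m(\lambda)$ be the number of $j$ with $s_0b_j>\lambda$, and $n(\lambda)\le m(\lambda)$ the number with $s_1b_j>\lambda$. Then
\begin{equation}\label{s:slice}
\rho=\int_0^\infty E_\lambda\,d\lambda,\qquad E_\lambda=P_n+\ket0\!\bra0\otimes(\Pi_m-\Pi_n)\le P_m ,
\end{equation}
where $E_\lambda$ has rank $m+n$. Moreover, $F_0=\int m\,d\lambda$ and $\Fm=\int\min\{m+n,d\}\,d\lambda$. With $|\cdot|$ the length of a set, we define
\begin{equation}\label{s:W}
W_c=c\,\big|\{\lambda:n=c,\ m+n\le d\}\big|+(d-c)\,\big|\{\lambda:m=c,\ m+n>d\}\big| .
\end{equation}
The difference $\min\{m+n,d\}-m$ equals $n$ if $m+n\le d$ and $d-m$ otherwise. Therefore $\sum_{c=1}^{d-1}W_c=\Fm-F_0$.

\begin{theorem}\label{thm:main}
For every Hamiltonian~\eqref{eq:H} and every initial product state, $F(T)\le F_0+\sum_cW_c\sin^2\theta_c$.
\end{theorem}

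\begin{proof}
The projector $Q=U^\dagger(\ket g\!\bra g\otimes\id)U$ has rank $d$, and $F=\tr(Q\rho)$. Let $\ket{j_T}$ be the ancilla state $\ket j$ evolved under $H_{\rm B}$. For $j<c$, the vectors $U^\dagger\ket{e,j_T}$ are orthonormal and lie in the range of $\id-Q$. By Lemma~\ref{lem:mt}, each has weight at least $\cos^2\theta_c$ in $P_c$. Likewise, for $j\ge c$, the vectors $U^\dagger\ket{g,j_T}$ lie in the range of $Q$ and have weight at least $\cos^2\theta_c$ in $\id-P_c$. Thus
\[
\tr[(\id-Q)P_c]\ge c\cos^2\theta_c,\qquad\tr[Q(\id-P_c)]\ge(d-c)\cos^2\theta_c .
\]
Since $\tr P_c=2c$ and $\tr Q=d$, it follows that
\[
\tr(QP_c)\le c+\min\{c,d-c\}\sin^2\theta_c ,
\]
which also holds for $c=0$ and $c=d$. Equation~\eqref{s:slice} now gives the two estimates
\begin{align*}
\tr(QE_\lambda)&\le\tr(QP_n)+m-n\le m+n\sin^2\theta_n,\\
\tr(QE_\lambda)&\le\tr(QP_m)\le m+(d-m)\sin^2\theta_m .
\end{align*}
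We use the first if $m+n\le d$ and the second otherwise, and integrate over $\lambda$.
\end{proof}

\subsection{Maximum fidelity at fixed interaction norm}\label{s:attain}

The bound is attained by running several two-level rotations in parallel, as in Refs.~\cite{wang13,allan}.

\begin{theorem}\label{thm:frontier}
Let $JT\le\pi/2$. Among all Hamiltonians with $g_c(t)\le J$ for all $c$ and $t$, the largest fidelity is given by Eq.~\eqref{eq:frontier}. It is attained with local controls and a coupling $J\sigma_1\otimes X$, $\|X\|\le1$, so it is also the optimum under $\|V\|\le J$. If $\rho_{\rm S}$ and $\rho_{\rm B}$ commute with given static $H_{\rm S}$ and $H_{\rm B}$, it is attained without any control by a static $V$ with $g_c\le J$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:main}. Write $\bar\jmath=d-1-j$. The differences $s_1b_j-s_0b_{\bar\jmath}$ do not increase with $j$. Let $M$ of them be positive. A positive difference requires $j<\bar\jmath$, so the pairs $(j,\bar\jmath)$ with $j<M$ are disjoint. The $d$ largest eigenvalues of $\rho$ are obtained from the list $s_0b_0,\dots,s_0b_{d-1}$ by replacing $s_0b_{\bar\jmath}$ with $s_1b_j$ for $j<M$. Hence
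\[
\Fm-F_0=\sum_{j<M}(s_1b_j-s_0b_{\bar\jmath}).
\]
Let $K=\sum_{j<M}(\ket{0,\bar\jmath}\!\bra{1,j}+\text{h.c.})$. The unitary $e^{-iJTK}$ raises the population of the qubit state $\ket0$ by $(\Fm-F_0)\sin^2(JT)$, and it remains to generate it.

Let $X$ and $Y$ act as $\sigma_1$ and $\sigma_2$ on each pair $(\ket j,\ket{\bar\jmath})$, $j<M$, and as zero elsewhere. Then $\sigma_1\otimes X$ and $\sigma_2\otimes Y$ commute, are related by local phase gates, and add up to $2K$. We cancel the local drifts and evolve for a time $T/2$ under each of the two.

For the last claim, we choose $\ket{i,j}$ to be energy eigenstates and take $V=JK+\sum_{j<M}\delta_j\ket{1,j}\!\bra{1,j}$. The shifts $\delta_j$ bring $\ket{1,j}$ into resonance with $\ket{0,\bar\jmath}$, and they do not contribute to $g_c$.
\end{proof}

\subsection{Minimum reset time for ladder ancillas}\label{s:ladder}

We now take the coupling~\eqref{eq:ladder}. We assume that $H_{\rm B}(t)$ and $\rho_{\rm B}$ are diagonal in the eigenbasis of $N=a^\dagger a$, with $b_j$ the population of level $j$. Then $g_c=J\sqrt c$. The relevant condition on the initial state is
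\begin{equation}\label{s:gap}
s_1b_{c-1}>s_0b_c .
\end{equation}
For thermal states at a common temperature, it says that the spacing between levels $c-1$ and $c$ exceeds the qubit splitting. It holds for all $c$ in the examples of Ref.~\cite{basilewitsch}.

\begin{theorem}\label{thm:ladder}
Suppose that Eq.~\eqref{s:gap} holds for some $c\le d/2$ and that $F(T)=\Fm$. Then $JT\ge\max\{\pi/2,\sqrt c\}$. If $c\ge2$, then also
\[
JT\ge\frac\pi2+\frac{\pi/2-1}{\sqrt2}>1.97 .
\]
\end{theorem}

\begin{proof}
We always have $\tr(QE_\lambda)\le\min\{m+n,d\}$, and $F=\Fm$ forces equality for almost all $\lambda$. For $s_0b_c<\lambda<s_1b_{c-1}$, the projector $E_\lambda=P_c$ has rank $2c\le d$. Therefore $(\id-Q)P_c=0$. Consider the solution $\psi(t)$ with $\psi(T)=\ket{e,0}$, and let $p_j(t)$ be its weight in ancilla level $j$. Since $\psi(0)$ lies in the range of $\id-Q$, we have $p_j(0)=0$ for all $j<c$.

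In particular, $p_0$ goes from zero to one, and Lemma~\ref{lem:mt} with $g_1=J$ gives $JT\ge\pi/2$. Furthermore,
\[
\Big|\frac{d}{dt}\braket N\Big|\le2J\,|\!\braket{\sigma_1\otimes a}\!|\le2J\sqrt{\braket N}.
\]
As $\braket N$ falls from at least $c$ to zero, $JT\ge\sqrt c$.

For $c\ge2$, define angles in $[0,\pi/2]$ by $\cos^2\vartheta=p_0$ and $\cos^2\chi=p_0+p_1$. Both fall from $\pi/2$ to zero. Level 0 is coupled only to level 1, so $|\dot p_0|\le2J\sqrt{p_0p_1}$. Wherever $0<p_0<1$, this means
\[
|\dot\vartheta|\le J\sqrt{\frac{p_1}{1-p_0}}=J\sqrt{1-\frac{\sin^2\chi}{1-p_0}}\le J\cos\chi .
\]
Lemma~\ref{lem:mt} with $g_2=\sqrt2J$ gives $\cos\chi(t)\le\sin(\sqrt2Jt)$ for $t\le t_*=\pi/(2\sqrt2J)$, and $t_*<T$. Hence
\[
\frac\pi2\le J\int_0^T\cos\chi\,dt\le JT-J\int_0^{t_*}\big[1-\sin(\sqrt2Jt)\big]dt=JT-\frac{\pi/2-1}{\sqrt2}.\qedhere
\]
\end{proof}

The choice $c=\lfloor d/2\rfloor$ yields Eq.~\eqref{eq:ladderT}. For $d=4$, this excludes the value $\pi/(2J)$ inferred numerically in Ref.~\cite{basilewitsch}. The theorem concerns the exact maximum, and the populations that enforce it are small at low temperature.

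\section{Oscillator ancillas}\label{s:osc}

We now take the coupling~\eqref{eq:osc}, $H_{\rm B}=\omega N$ and $\rho=\frac12\id\otimes\tau$, where $\tau=(1-q)q^N$ and $q=e^{-\beta\omega}$. In the state $\tau$, every quadrature $x_\varphi$ is a centered Gaussian variable of variance
\[
\nu=2\bar n+1=\coth(\beta\omega/2).
\]
We work in the interaction picture of $H_{\rm B}$, where the coupling is $J\sigma_1\otimes x_{\varphi(t)+\omega t}$. The elementary gate is the conditional displacement $G_\phi(k)=\exp(-ik\sigma_1\otimes x_\phi)$, which obeys
\begin{equation}\label{s:shift}
G_\phi^\dagger\,a\,G_\phi=a-ike^{i\phi}\sigma_1,\qquad G_\phi^\dagger\,x_\varphi\,G_\phi=x_\varphi+2k\sin(\phi-\varphi)\,\sigma_1 .
\end{equation}
By the Trotter formula, $U$ is a strong limit of finite products of qubit unitaries and gates $G_{\varphi(t)+\omega t}(J\Delta t)$, and similarly for $U^\dagger$. Probabilities converge in this limit. Upper bounds on expectation values of non-negative operators persist by lower semicontinuity. It thus suffices to prove our estimates for such products.

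\subsection{Lower bounds on the reset error}\label{s:lower}

Let $\Phi$ be the standard normal distribution function. The idea is that $\Phi^{-1}$ of the error changes at a bounded rate. Estimates of this type are known for classical Gaussian measures~\cite{bakry}. Here, a commutator identity makes the argument work for the quantum thermal state.

\begin{theorem}\label{thm:lower}
For all $\beta,\omega,J,T>0$,
\begin{equation}\label{s:lowerb}
\eph(T)\ge\max\Big\{\tfrac12\erfc\big(JT\sqrt{\sinh\beta\omega}\big),\ \tfrac12(1-q)\,e^{-\beta\omega J^2T^2}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
We start from the projector $A=\ket e\!\bra e\otimes\id$ and conjugate it with the factors of $U$, beginning with the last one. The number $p=\tr(A\rho)$ then goes from $1/2$ to $1-F$. It stays in $(0,1)$ because $\rho$ has no kernel. Qubit unitaries commute with $\rho$ and do not change $p$.

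Along a gate $G_\phi(k)$, we have $dp/dk=-i\tr(A[\sigma_1\otimes x_\phi,\rho])$. From $a\tau^{1/2}=q^{1/2}\tau^{1/2}a$, we obtain $[a,\tau]=-2\sinh(\beta\omega/2)\,\tau^{1/2}a\tau^{1/2}$. Together with the adjoint relation, this gives
\[
\frac{dp}{dk}=-2\sinh(\beta\omega/2)\,\tr\big(A\rho^{1/2}Z\rho^{1/2}\big),\qquad Z=\sigma_1\otimes x_{\phi+\pi/2}.
\]
Let $E_Z$ be the spectral measure of $Z$ and $\mu(dy)=\tr[A\rho^{1/2}E_Z(dy)\rho^{1/2}]$. This is a positive measure of total mass $p$. Since $A\le\id$, it is dominated by $\tr[\rho E_Z(dy)]$, the centered Gaussian measure of variance $\nu$. Under these constraints, $|\int y\,\mu(dy)|$ is largest when $\mu$ fills one tail of the Gaussian, so that
\[
\Big|\int y\,\mu(dy)\Big|\le\sqrt\nu\;\Phi'\big(\Phi^{-1}(p)\big).
\]
Consequently,
\[
\Big|\frac{d}{dk}\Phi^{-1}(p)\Big|\le2\sqrt\nu\,\sinh(\beta\omega/2)=\sqrt{2\sinh\beta\omega}.
\]
The amplitudes $k$ add up to $JT$, and $\Phi^{-1}(1/2)=0$. Hence $1-F\ge\Phi(-JT\sqrt{2\sinh\beta\omega})$, which is the first bound.

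For the second bound, let $\psi=U^\dagger\ket{e,0}$. Keeping only this final state in the error gives
\begin{equation}\label{s:vac}
1-F\ge\braket{\psi|\rho|\psi}=\tfrac12(1-q)\braket{\psi|q^N|\psi}.
\end{equation}
By Eq.~\eqref{s:shift}, each gate changes $\|a\psi\|$ by at most $k$, so $\braket{\psi|N|\psi}\le J^2T^2$. Jensen's inequality completes the proof.
\end{proof}

For finitely many modes with couplings $J_l$, the operator $2J\sinh(\beta\omega/2)Z$ becomes $\sigma_1$ times a sum of independent quadratures. It is again Gaussian, with variance $2\sum_lJ_l^2\sinh\beta\omega_l$. This proves the statement below Eq.~\eqref{eq:erfc}.

\subsection{Reset protocol}\label{s:protocol}

We use the sequence
\begin{equation}\label{s:seq}
U=R_LG_0(k)R_{L-1}\cdots R_1G_0(k)R_0\;G_{\pi/2}(\alpha),
\end{equation}
with qubit unitaries $R_l$ and total amplitude $\alpha+kL$. The $R_l$ are found by the Shinnar--Le Roux recursion~\cite{slr}, also known from quantum signal processing~\cite{gqsp}. As the response function we take the majority polynomial, familiar from maximally flat composite pulses~\cite{low}.

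\begin{lemma}\label{lem:protocol}
Let $\alpha,k>0$ and let $L$ be odd. Put $\Lambda=\pi/(2k)$, $w^2=1/(4k^2L)$ and $f(x)=\exp[-\max\{x,0\}^2/(2w^2)]$. Let $I(y)$ be the mean of $f(y+\xi)$ over a centered Gaussian $\xi$ of variance $\nu$. There are $R_0,\dots,R_L$ such that
\begin{equation}\label{s:err}
1-F\le I(2\alpha)+I(\Lambda-2\alpha).
\end{equation}
Moreover, $I(y)\le\exp\{-y^2/[2(\nu+w^2)]\}$ for $y\ge0$.
\end{lemma}

\begin{proof}
Let $x$ denote the value of $x_0$, and define
\[
h(x)=\sum_{l<L/2}\binom Ll r^l(1-r)^{L-l},\qquad r=\frac{1+\sin2kx}2 .
\]
This is a trigonometric polynomial of degree $L$ in $2kx$, with $0\le h\le1$ and $h(-x)=1-h(x)$.

We first construct the $R_l$. By the Fej\'er--Riesz theorem, $1-h$ and $h$ are the squared moduli of polynomials of degree at most $L$ in $z=e^{-2ikx}$. Taking these as the amplitudes of $\ket0$ and $\ket1$ defines a qubit vector $\zeta(z)=\sum_{l=0}^L\zeta_lz^l$ of unit norm on $|z|=1$. The coefficient of $z^L$ in $\|\zeta\|^2$ vanishes, so $\zeta_0\perp\zeta_L$. With $\ket\pm$ the eigenvectors of $\sigma_1$, we choose $R_L$ such that $R_L^\dagger\zeta_L\propto\ket+$ and $R_L^\dagger\zeta_0\propto\ket-$. Up to the irrelevant phase $e^{ikx}$, we have $G_0(k)=z\ket+\!\bra++\ket-\!\bra-$. Hence $G_0(k)^\dagger R_L^\dagger\zeta$ is a polynomial unit vector of degree at most $L-1$. Iterating, we arrive at a constant vector, which we take to be $R_0\ket+$.

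For given $x$, the second stage thus takes $\ket+$ to $\ket1$ with probability $h(x)$. By unitarity, it takes $\ket-$ to $\ket1$ with probability $1-h(x)=h(-x)$. After the first stage, the qubit is in $\ket\pm$ with probability $1/2$ each, and $x=\pm2\alpha+\xi$ by Eq.~\eqref{s:shift}. The final population of $\ket1$, which bounds $1-F$, is therefore the mean of $h(2\alpha+\xi)$.

For $0\le x\le\Lambda$, we have $r\ge1/2$, and so $h\le2^L[r(1-r)]^{L/2}=|\cos2kx|^L$. Since $\cos y\le e^{-y^2/2}$ on $[0,\pi/2]$, it follows that
\[
h(x)\le f(x)+f(\Lambda-x).
\]
Outside $[0,\Lambda]$, this inequality is trivial because the right side is at least one. Averaging gives Eq.~\eqref{s:err}. Finally, $f(x)\le e^{-\gamma x+\gamma^2w^2/2}$ for all $x$ and all $\gamma\ge0$. Thus $I(y)\le e^{-\gamma y+\gamma^2(\nu+w^2)/2}$, and we set $\gamma=y/(\nu+w^2)$.
\end{proof}

It remains to implement the gates, with the qubit drift cancelled by the control. If the phase is adjustable, $\varphi(t)=\phi-\omega t$ generates $G_\phi(k)$ in the time $k/J$. If it is static, $\pi$ pulses on the qubit multiply the coupling by $\operatorname{sgn}\cos(\omega t-\phi)$. Over any half period,
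\[
J\int\operatorname{sgn}\big[\cos(\omega t-\phi)\big]\,x_{\omega t}\,dt=\frac{2J}{\omega}\,x_\phi .
\]
The commutators of the coupling at different times are multiples of the identity. The propagator is therefore exactly $G_\phi(2J/\omega)$, up to a global phase and a qubit pulse. In both cases, the sequence~\eqref{s:seq} takes the time $(\alpha+kL)/v$, where
\begin{equation}\label{s:v}
v=J\quad\text{(adjustable phase)},\qquad v=2J/\pi\quad\text{(static coupling)}.
\end{equation}
In the static case, $\alpha$ and $k$ must be multiples of $2J/\omega$.

\subsection{Minimum error and minimum reset time}\label{s:time}

We now compare the protocol with the lower bounds. Define
\[
\eta=\frac1{\sqrt{\pi\nu}},\qquad\kappa=\frac{2\tanh(\beta\omega/2)}{(1+\eta)^2(1+2\eta)},
\]
and note that $\kappa/(\beta\omega)\to1$ as $\beta\omega\to0$.

\begin{theorem}\label{thm:osc}
(i) If $\beta\omega\to0$ with $u=JT\sqrt{\beta\omega}>0$ fixed, then $\eph(T)\to\frac12\erfc(u)$.

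(ii) Fix $\beta\omega>0$ and let $JT\to\infty$. For static coupling, let in addition $J^2T/\omega\to0$. Then $\epsilon=\eph$ and $\epsilon=\est$, with the respective $v$ of Eq.~\eqref{s:v}, satisfy
\[
\kappa\le\liminf\frac{\ln[1/\epsilon(T)]}{(vT)^2}\le\limsup\frac{\ln[1/\epsilon(T)]}{(vT)^2}\le\beta\omega .
\]
\end{theorem}

\begin{proof}
(i) Theorem~\ref{thm:lower} gives $\liminf\eph\ge\frac12\erfc(u)$. For the converse, take $k=\nu^{-2/3}$, an odd integer $L$ closest to $1/k$, and $\alpha=JT-kL$. Since $\nu\beta\omega\to2$, we have
\[
kL\to1,\qquad\frac{2\alpha}{\sqrt\nu}\to\sqrt2\,u,\qquad\frac{w^2}\nu\to0,\qquad\frac\Lambda{\sqrt\nu}\to\infty .
\]
The second term in Eq.~\eqref{s:err} thus tends to zero. By dominated convergence, the first tends to $\Phi(-\sqrt2u)=\frac12\erfc(u)$.

(ii) For the left inequality, take $\alpha=vT/(1+\eta)$, then $k=\pi/(8\alpha)$, and then the largest odd $L$ with $kL\le\eta\alpha$. In the static case, we round $\alpha$ and $k$ down to multiples of $2J/\omega$ when choosing them. This changes them by factors tending to one, since $J^2T/\omega\to0$. The duration is at most $T$, we have $\Lambda\ge4\alpha$, and $w^2\to2/(\pi\eta)=2\eta\nu$. Lemma~\ref{lem:protocol} yields
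\[
\epsilon\le2\exp\Big[-\frac{2\alpha^2}{\nu+w^2}\Big]=\exp\big\{-[\kappa+o(1)](vT)^2\big\}.
\]

For an adjustable phase, the right inequality follows from Theorem~\ref{thm:lower}. For static coupling, we need a better estimate of the excitation of $\psi=U^\dagger\ket{e,0}$. The vacuum has $\braket{e^{x_\varphi}}=e^{1/2}$. By Eq.~\eqref{s:shift}, the gate at time $t$ multiplies this expectation value by at most $\exp[2J\Delta t\,|\sin(\omega t-\varphi)|]$, and qubit unitaries leave it unchanged. Hence, for every $\varphi$ and every control,
\[
\braket{\psi|e^{x_\varphi}|\psi}\le e^{1/2+2D},\qquad D=\frac{2JT}\pi+\frac{2J}\omega .
\]
Averaging over $\varphi$ leaves only the diagonal elements $\braket{j|e^{x_0}|j}=e^{1/2}\sum_l\binom jl/l!$. The level populations $p_j$ of $\psi$ therefore obey $\sum_jp_j\binom jl/l!\le e^{2D}$ for every $l$. For $j\ge l^2\ge1$,
\[
\frac1{l!}\binom jl\ge\frac1{(l!)^2}\prod_{i=0}^{l-1}(l^2-i)\ge\frac{l^{2l}}{2(l!)^2}\ge\frac{e^{2l}}{2e^2l},
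\]
where we used $l!\le e\,l^{l+1/2}e^{-l}$. Thus $\sum_{j\ge l^2}p_j\le2e^2l\,e^{2(D-l)}$. For $l=\lceil D+\sqrt D\rceil$, this tends to zero uniformly in the control. Equation~\eqref{s:vac} then gives
\[
\est\ge\tfrac12(1-q)\,e^{-\beta\omega l^2}\,[1-o(1)],
\]
and $l/(vT)\to1$.
\end{proof}

Since $\bar n\beta\omega\to1$ at high temperature, part (i) is Eq.~\eqref{eq:hot}. By part (ii), the time needed for a small error $\epsilon$ lies, to leading order, between $v^{-1}\sqrt{\ln(1/\epsilon)/(\beta\omega)}$ and $v^{-1}\sqrt{\ln(1/\epsilon)/\kappa}$. The ratio of the two tends to one for $\bar n\to\infty$, and $v=2J/\pi$ gives Eq.~\eqref{eq:static}.

\end{document}
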